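# The Golden Nugget game on a circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larsson, McKay, Nowakowski and Siegel classified the heaps of the Golden Nugget game (Wythoff partizan subtraction): up to an infinitesimal, each heap is a number or a switch. We give a short, elementary proof. The heaps are placed on a circle so that Right's options fill an arc. The numerical values then arise by repeated bisection of $[0,1]$, and the switches can be read off from the circular order. The same argument recovers the binary digits of the numerical values. It also proves the authors' conjecture on which heaps are exactly equal to their switches.

## 1. The theorem

Let $\phi=(1+\sqrt5)/2$, and let $F_0=0$, $F_1=1,\dots$ be the Fibonacci numbers. A *heap* is an integer $h\ge0$. In the Golden Nugget game, Left may subtract any member of $A$ and Right any member of $B$, where
$$A=\{\lfloor i\phi\rfloor:i\ge1\},\qquad B=\{\lfloor i\phi\rfloor+i:i\ge1\}.$$
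A player who cannot move loses. Write $H_h$ for the game played on the heap $h$. Thus $H_0=0$, $H_1=1$ and $H_2=\{1\mid0\}$.

Put $c_n=F_{2n+3}-2$ for $n\ge0$, and define
$$
\begin{aligned}
AB_0&=\{2\lfloor i\phi\rfloor+i:i\ge0\},\\
U&=\{2\lfloor i\phi\rfloor+i+1:i\ge0\},\\
N&=\{3\lfloor i\phi\rfloor+2i+1:i\ge1\},\\
Q&=N\cup\{c_n:n\ge0\},\\
G(n)&=\{F_{2n+2}\lfloor i\phi\rfloor+F_{2n+1}i+c_n:i\ge1\}\qquad(n\ge1).
\end{aligned}
$$
In [6], $U$ and $N$ are called $\widehat{AB_0}$ and $\widehat{B^2}$. Finally, let
$$s(n)=\tfrac23\left(1-4^{-n}\right),\qquad q(n)=\tfrac23\left(1+\tfrac12\,4^{-n}\right),$$
and let $\operatorname{rcf}$ denote reduced canonical form.

**Theorem** (Larsson, McKay, Nowakowski and Siegel [6, Theorem 2.2]).

- **(i)** If $h\in B$, then $\operatorname{rcf}(H_h)=\{1\mid0\}$.
- **(ii)** If $h\in U$, then $\operatorname{rcf}(H_h)=1$.
- **(iii)** If $h\in Q\setminus\{0\}$, then $H_h$ equals a number in $[\frac12,1)$. For all $n\ge0$, $H_{F_{2n+3}-2}=s(n)$ and $H_{F_{2n+4}-2}=q(n)$.
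- **(iv)** If $n\ge1$ and $h\in G(n)$, then $h\in AB_0$ and $\operatorname{rcf}(H_h)=\{1\mid s(n)\}$.

**Previous work.** The only earlier proof I know is the authors' own [6], published as [7]. My comparisons and numbering refer to the arXiv text [6], whose proof sections contain more than forty numbered results. That proof uses:

- palindromes and factor counts in the Fibonacci word;
- Kimberling's identities for compositions of Wythoff sequences;
- three Fibonacci numeration systems, with a digit-by-digit analysis of subtraction;
- the reduction theory of Inf-dominated and Inf-reversible options.

**What is new.** The proof in Sections 2–4 uses none of these tools and no result of [6]. All the number theory comes from one lemma about the map $(u,v)\mapsto(v,u+v)$. Part (iii), the hardest part of [6], becomes a direct application of the Simplicity Theorem.

Section 5 is not needed for the Theorem. It proves Conjecture 4.13 of [6] together with the converse proposed there, and it rederives the digit formula of [6, §4.3].

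**Credit.** Coding Beatty sequences by a rotation is classical [8, Chapter 2]. The sequences $D_m$ below are well-known compound Wythoff sequences [1, 3]. The observation that each numerical value is the mean of two earlier ones is from [6]. The new step is to compare heaps by their order on the circle.

## 2. Standard facts about games

All games are short, so numbers are dyadic rationals. Write $X\gtrsim Y$ if $X\ge Y-\varepsilon$ for every number $\varepsilon>0$. Write $X\approx Y$ if $X\gtrsim Y\gtrsim X$. Both relations are transitive. We use three textbook facts [4, 9].

**Order.** $X\ge Y$ if and only if no $X^R$ is $\le Y$ and no $Y^L$ is $\ge X$. Thus a game with a Left option $\ge Z$ is not $\le Z$, and a game with a Right option $\le Z$ is not $\ge Z$.

**Simplicity Theorem.** Say that a number $x$ *fits* $X$ if no $X^L$ is $\ge x$ and no $X^R$ is $\le x$. If some number fits $X$, then $X$ equals the simplest such number. The simplest number in a *dyadic interval* $(j/2^t,(j+1)/2^t)$, $t\ge0$, is its midpoint.

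**Translation.** For numbers $a\ge b$ and $x$, we have $\{a\mid b\}+x=\{a+x\mid b+x\}$. In particular, $\{b\mid b\}=b+*\approx b$.

The game $\operatorname{rcf}(X)$ is the simplest game $\approx X$, and numbers and switches $\{a\mid b\}$ with $a>b$ are their own reduced canonical forms [2, 5]. So for (i), (ii) and (iv) it suffices to prove the corresponding relations $\approx$.

**Lemma 1.** Let $a\ge b$ be numbers.

- (a) If some $X^L\gtrsim a$ and every $X^R\gtrsim b$, then $X\gtrsim\{a\mid b\}\gtrsim b$.
- (b) If every $X^L\lesssim a$ and some $X^R\lesssim b$, then $X\lesssim\{a\mid b\}\lesssim a$.

*Proof.* For (a), let $\varepsilon>0$ and $K=\{a\mid b\}-\varepsilon=\{a-\varepsilon\mid b-\varepsilon\}$. Every $X^R$ is $\ge K^R$, so none is $\le K$. Some $X^L$ is $\ge K^L$, so $K^L\not\ge X$. Hence $X\ge K$. Also $\{a\mid b\}\ge\{b\mid b\}\approx b$. Part (b) is symmetric. ∎

## 3. The circle

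Put
$$\tau=1/\phi=0.618\ldots,\qquad \beta=\tau^2=2-\phi=0.381\ldots,\qquad \gamma=\tau^3=0.236\ldots.$$
Since $\tau^j=\tau^{j+1}+\tau^{j+2}$, we have $\beta+\gamma=\tau$ and $\beta+\tau=1$.

The *position* of an integer $h$ is the fractional part $y(h)\in[0,1)$ of $h\beta$. Distinct integers have distinct positions. In particular, no heap lies at $y(-1)=\tau$ or at $y(-2)=\gamma$.

Throughout, *smaller* and *larger* refer to the sizes of heaps, while *below*, *above* and *between* refer to their positions. Congruences are modulo $1$.

**Lemma 2.** For $m\ge1$, put $D_m(i)=F_m\lfloor i\phi\rfloor+F_{m-1}i$, and let $k$ be a heap with $k<F_{m+2}$. The heaps on the arc
$$\{\,y(k)-(-\tau)^m\theta \bmod 1\ :\ 0\le\theta<1\,\}$$
are exactly the integers $k+D_m(i)$ with $i\ge0$. Moreover, $y(F_m)\equiv(-\tau)^m$.

*Proof.* The map $T(u,v)=(v,u+v)$ is a bijection of $\mathbb Z^2$, and it multiplies $\lambda(u,v)=u\phi-v$ by $-\tau$. The pairs with $\lambda\in[0,1)$ are $(i,\lfloor i\phi\rfloor)$, $i\in\mathbb Z$. So the pairs with $\lambda\in(-\tau)^m[0,1)$ are
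$$T^m(i,\lfloor i\phi\rfloor)=(D_m(i),D_{m+1}(i)),\qquad i\in\mathbb Z.$$
Since $y(k)-y(h)\equiv(h-k)\phi$, an integer $h$ lies on the arc exactly when $h-k=D_m(i)$ for some $i\in\mathbb Z$. The function $D_m$ is increasing, with $D_m(0)=0$ and $D_m(-1)=-F_{m+2}$. Hence $h\ge0$ exactly when $i\ge0$.

The last assertion follows from $T^m(0,1)=(F_m,F_{m+1})$ and $\lambda(0,1)=-1$. ∎

In particular,
$$y(F_m-2)=\gamma+(-\tau)^m\qquad(m\ge3).\tag{1}$$
So the positions $y(c_n)=\gamma-\tau^{2n+3}$ increase from $0$ towards $\gamma$, and $y(c_n)-y(c_{n-1})=\tau^{2n+2}$. Lemma 2 now identifies each of our sets as the set of all heaps in an interval.

| Set | $(k,m)$ | Positions |
|---|---|---|
| $A$ | $(0,1)$ | $(0,\tau)$ |
| $B$ | $(0,2)$ | $(\tau,1)$ |
| $AB_0$ | $(0,3)$ | $[0,\gamma)$ |
| $U$ | $(1,3)$ | $[\beta,\tau)$ |
| $N$ | $(1,4)$ | $(\gamma,\beta)$ |
| $G(n)$ | $(c_n,2n+2)$ | $(y(c_{n-1}),y(c_n))$ |

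Thus $G(n)\subset AB_0$, and the heaps are partitioned as follows, in order of position:
$$
\underbrace{c_0=0,\ \ G(1),\ \ c_1,\ \ G(2),\ \ c_2,\ \dots}_{[0,\gamma)}\quad
\underbrace{N}_{(\gamma,\beta)}\quad
\underbrace{1}_{\beta}\quad
\underbrace{U\setminus\{1\}}_{(\beta,\tau)}\quad
\underbrace{B}_{(\tau,1)}.\tag{2}
$$
The smallest member of $G(n)$ is $c_n+F_{2n+3}$, which exceeds $c_n+1$.

**Corollary 3.** Suppose the heaps $k-F_m$ and $k$ both have positions in $[0,\beta]$, where $m\ge2$ and $k<F_{m+2}$. Then the smallest heap strictly between them is $k+F_{m+1}$.

*Proof.* The arc of Lemma 2 joins the two positions and has length $\tau^m<\frac12$, so it is the interval between them. The smallest heap in its interior is $k+D_m(1)=k+F_{m+1}$. ∎

For heaps $k<h$, the table shows that $h-k\in B$ if $y(h-k)>1-\beta$, and $h-k\in A$ otherwise. The rules of the game therefore read as follows.

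> **Move rule.** From $h$, Right can move to exactly those smaller heaps that lie on the arc $(y(h),\,y(h)+\beta)$, taken modulo $1$. Left can move to exactly the other smaller heaps.

**Lemma 4.**

- (a) If $y(h)>\beta$, then Left can move from $h$ to $1$.
- (b) From $h\in G(n)$, Right can move to $c_n$, and Left can move to $c_n+1$, which is in $U$.
- (c) From $h\in Q$, Left cannot move into $U$.

*Proof.* (a) Here $h\ge2$. Right's arc lies within $(\beta,1+\beta)$, so it misses $y(1)=\beta$.

(b) We have $c_n+1<h$ and
$$y(h)<y(c_n)<y(h)+\beta<y(c_n)+\beta=y(c_n+1)<\tau.$$

(c) Suppose Left can move to $k\in U$. Since $y(h)<\beta\le y(k)$, the move rule gives $y(h)+\beta\le y(k)<\tau$. Subtracting $\beta$ gives $y(h)\le y(k-1)<\gamma$. By (2), $h=c_n$ for some $n$, and the heap $k-1$ equals $c_m$ or lies in $G(m)$ for some $m\ge n$. Then $k-1\ge c_n=h$, contradicting $k<h$. ∎

## 4. Proof of the Theorem

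Put $Q^+=Q\cup\{1\}$. All its members have positions in $[0,\beta]$.

### Step 1. If $h\in U$, then $H_h\ge1$

Since $1=\{0\mid\ \}$, we must check that $H_h\not\le0$ and that no Right option is $\le1$. The first holds because $U\subset A$, so Left can move to $0$. For the second, Right's arc lies within $(\beta,1)$. So by Lemma 4(a), every Right option has $1$ as a Left option, and is therefore not $\le1$.

Together with (2) and Lemma 4(a), (b), this gives:
$$\text{every heap outside } Q^+ \text{ has a Left option} \ge1,\text{ and so is not}\le1.\tag{3}$$

### Step 2. The numbers

For $h\in Q^+$ with $h>1$, consider the members of $Q^+$ smaller than $h$. Call the nearest one below $h$ and the nearest one above $h$ the *parents* of $h$. They exist because $y(0)<y(h)<y(1)$.

**Proposition 5.** The heaps in $Q^+$ equal numbers, and their values increase strictly with position. The value of each $h\in Q^+$ with $h>1$ is the mean of the values of its parents.

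*Proof.* Insert the members of $Q^+$ in order of size, starting from $H_0=0$ and $H_1=1$. We show by induction that the values inserted so far are numbers, increase strictly with position, and cut $[0,1]$ into dyadic intervals.

Let $h$ be the next member, with parents $\ell$ below and $r$ above. By the move rule, the smaller heaps in $[0,y(h))$ are Left options, and those in $(y(h),\beta]$ are Right options. In particular, any number that fits $H_h$ lies in $(H_\ell,H_r)$. We show that, conversely, every number $x\in(H_\ell,H_r)$ fits.

A Right option in $Q^+$ is $\ge H_r>x$. Any other Right option is not $\le1$, by (3). So no Right option is $\le x$.

By Lemma 4(c), a Left option $k$ is of one of three kinds.

- $k\in Q^+$. Then $H_k\le H_\ell<x$.
- $k\in B$. Then $H_k$ has the Right option $0<x$.
- $k\in G(n)$. Then $k$ is below $h$. By (2), the nearest member of $Q^+$ above $k$ is $c_n$. Since $c_n<k<h$, the heap $c_n$ is smaller than $h$ and below $h$. So, by Lemma 4(b), $H_k$ has the Right option $H_{c_n}\le H_\ell<x$.

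In each case $H_k\not\ge x$, so $x$ fits. By the Simplicity Theorem, $H_h$ is the midpoint of the dyadic interval $(H_\ell,H_r)$. This completes the induction. ∎

Now put $p_j=F_{j+3}-2$ for $j\ge0$. By (1) and (2), each $p_j$ belongs to $Q^+$. Corollary 3, with $k=p_{j+1}$ and $m=j+2$, says that $p_{j+2}$ is the smallest heap between $p_j$ and $p_{j+1}$. These two heaps are therefore its parents, and
$$H_{p_0}=0,\qquad H_{p_1}=1,\qquad H_{p_{j+2}}=\tfrac12\left(H_{p_j}+H_{p_{j+1}}\right).$$
The solution is $H_{p_j}=\frac23\left(1-(-\frac12)^j\right)$. This equals $s(n)$ for $j=2n$ and $q(n)$ for $j=2n+1$.

By (2), every $h\in Q\setminus\{0\}$ satisfies $y(c_1)\le y(h)<y(1)$. Hence $\frac12=H_{c_1}\le H_h<1$. This proves **(iii)**.

### Step 3. The other heaps

Every heap satisfies
$$0\lesssim H_h\lesssim1.\tag{4}$$
This is clear for $h\le1$. For $h\ge2$ both players have a move, so (4) follows by induction from Lemma 1(a) with $a=b=0$ and Lemma 1(b) with $a=b=1$. Step 1 and (4) prove **(ii)**.

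By (3) and (4), a heap outside $Q^+$ satisfies both conditions of Lemma 1 on Left options, with $a=1$. So we have the following criterion.

> If $h\notin Q^+$, one Right option equals a number $b<1$, and every Right option is $\gtrsim b$, then $H_h\approx\{1\mid b\}$.

For $h\in B$, Right can move to $0$, and all his options are $\gtrsim0$ by (4). This proves **(i)**.

For $h\in G(n)$ we use induction on $h$, for all $n$ at once. By Lemma 4(b), Right can move to $c_n$, which has value $s(n)$. His arc lies within $(y(c_{n-1}),\tau)$. So by (2), each of his options $k$ is of one of three kinds.

- $k\in Q^+$, at or above $c_n$. Then $H_k\ge s(n)$ by Proposition 5.
- $k\in U$. Then $H_k\ge1>s(n)$ by Step 1.
- $k\in G(m)$ with $m\ge n$. Then $H_k\approx\{1\mid s(m)\}\gtrsim s(m)\ge s(n)$ by induction.

Hence $H_h\approx\{1\mid s(n)\}$. This proves **(iv)** and completes the proof of the Theorem. ∎

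## 5. Two by-products

### Exact switches

The "if" part of the next result is Conjecture 4.13 of [6]. The "only if" part is proposed just before that conjecture.

**Proposition 6.** Let $h\in G(n)$. Then $H_h=\{1\mid s(n)\}$ if and only if $h=2F_{2n+3}-2$.

*Proof.* Of any two heaps, the smaller is an option of the larger, and no game equals one of its options. So distinct heaps have distinct values. It therefore suffices to prove $H_h=K$ for $K=\{1\mid s(n)\}$ and $h=2F_{2n+3}-2$.

This $h$ is the smallest member of $\bigcup_{m\ge n}G(m)$, so none of its options lies in that union. By the list in Step 3, every Right option is then $\ge s(n)=K^R$, and so is not $\le K$. Also $K^L=1\not\ge H_h$ by (3). Hence $H_h\ge K$.

For the reverse inequality, $K^R\not\le H_h$ because $K^R$ equals a Right option of $H_h$. It remains to show that no Left option $k$ has $H_k\ge K$. If $k\in Q^+$, this follows from $H_k\le1=K^L$. In the remaining cases $H_k$ has a Right option $\le K$:

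- If $k\in B$, or $k\in G(m)$ with $m<n$, then Right can move to a number less than $s(n)$. That number is $\le K$, since $K\gtrsim s(n)$.
- If $k\in U\setminus\{1\}$, then $k>2$ and $y(k)<2\beta<y(k)+\beta$. So Right can move to $H_2=\{1\mid0\}\le K$. ∎

### Binary digits

**Proposition 7** ([6, §4.3]). Let $h\in Q\setminus\{0\}$, and write $H_h=d_0.d_1\dots d_t$ in binary, with $d_0=0$ and $d_t=1$. Put $e_1=4$. For $i\ge1$, put $e_{i+1}=e_i$ if $(d_{i-1},d_i)=(0,1)$, and $e_{i+1}=e_i+2$ otherwise. Then
$$h=\sum_{i=1}^t d_iF_{e_i}.$$
Moreover, the digits can be computed from $h$ in time polynomial in $\log h$.

*Proof.* By Proposition 5, $H_h$ is reached by $t$ nested bisections of $[0,1]$. Let $\ell_i,\mu_i,r_i\in Q^+$ be the heaps whose values are the left end, midpoint and right end of the $i$th interval bisected. Then $(\ell_1,r_1)=(0,1)$ and $\mu_t=h$. In passing to the next interval, $\mu_i$ replaces $\ell_i$ if $d_i=1$, and replaces $r_i$ if $d_i=0$.

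The heap $\mu_i$ is the smallest member of $Q^+$ in the open gap between $\ell_i$ and $r_i$. It is in fact the smallest heap of any kind there. Otherwise the smallest would lie in some $G(n)$, and the still smaller heaps $c_{n-1}$ and $c_n$ would lie outside the gap. By (2), every heap in the gap would then belong to $G(n)$, which is false for $\mu_i$.

We claim that $\max(\ell_i,r_i)<F_{m+2}$ and
$$
\begin{cases}
r_i-\ell_i=F_m,\ \text{ where } m=e_i-2, &\text{if } d_{i-1}=0,\\
\ell_i-r_i=F_m,\ \text{ where } m=e_i-1, &\text{if } d_{i-1}=1.
\end{cases}
$$
This holds for $i=1$. Given the claim for $i$, Corollary 3 yields $\mu_i=\max(\ell_i,r_i)+F_{m+1}<F_{m+3}$. Therefore
$$\mu_i-\ell_i=F_{e_i},\qquad
\mu_i-r_i=\begin{cases}F_{e_i-1}&\text{if } d_{i-1}=0,\\ F_{e_i+1}&\text{if } d_{i-1}=1.\end{cases}$$
This gives the claim for $i+1$, with $m$ increased by $1$ or $2$. Summing $\mu_i-\ell_i=F_{e_i}$ over the steps with $d_i=1$ gives the formula for $h$.

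To compute the digits from $h$, run this recursion. By the move rule, $d_i=0$ exactly when $h-\mu_i\in B$, and this can be tested by exact arithmetic with $\sqrt5$. Stop when $\mu_i=h$. Since $m$ increases at each step and $F_{m+1}\le h$, there are $O(\log h)$ steps. ∎
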